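\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setenumerate[1]{label=(\roman*)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\AZ}{\mathbb A^{n,\mathrm{an}}_{\Z}}
\newcommand{\pank}{\mathbb P^{1,\mathrm{an}}_k}
\newcommand{\calC}{\mathcal C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\cond}{(P_{\Delta,N})}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\tr}{tr}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
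\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Schottky uniformization over $\Z$ from a Ptolemy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Poineau and Turchetti that the Schottky space
$\calS_g$ over $\Z$ is open and path-connected and carries a universal Mumford curve,
uniformized by an open subset of the relative projective line. The proof rests on an
inequality between norms of $2\times2$ matrices that holds, with the same constants, over
every valued field. It also shows that $\Out(F_g)$ acts properly on the whole of $\calS_g$,
as Poineau and Turchetti expected.
\end{abstract}

\maketitle
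\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Koebe, every compact Riemann surface of genus $g\ge1$ is the quotient of a
domain of the Riemann sphere by a free group on $g$ M\"obius transformations. The groups
that occur are the Schottky groups. After Tate had treated genus one, Mumford \cite{Mum72}
showed that the construction makes sense over non-archimedean fields, where it produces the
curves that now bear his name. Berkovich's analytic spaces over $\Z$ \cite{Ber90} have
points of both kinds, so one may ask whether the two constructions belong to a single
family.

J.~Poineau and D.~Turchetti \cite{PT22} proved that they do. Set $n=3g-3$ if $g\ge2$ and
$n=1$ if $g=1$. They define a subset $\calS_g$ of $\AZ$ whose points $x$ parametrize marked
Schottky groups $\Gamma_x$ of rank $g$ over the residue fields $\calH(x)$. Let $L_x$ be the
limit set of $\Gamma_x$, and let $F_g$ be the free group on $e_1,\dots,e_g$. Their main
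results \cite[Theorems 1, 3, 4 and 6.1.2]{PT22} read as follows.

\begin{introthm}[Theorems \ref{thm:open}, \ref{thm:connected} and \ref{thm:curve}]
\label{intro:main}
Let $g\ge1$.
\begin{enumerate}
\item The space $\calS_g$ is an open and path-connected subset of $\AZ$.
\item The set $\Omega_g=\PP^1_{\calS_g}-\bigcup_x L_x$ is open, and $F_g$ acts on it freely
and properly. The quotient $\calC_g$ is an analytic space over $\Z$, the map
$\Omega_g\to\calC_g$ is a local isomorphism, and $\calC_g\to\calS_g$ is proper and smooth
of relative dimension $1$. Over each $x\in\calS_g$, the map $\Omega_g\to\calC_g$ is the
Schottky uniformization by $\Gamma_x$.
\end{enumerate}
\end{introthm}

The proof in \cite{PT22} is, to our knowledge, the only one available; later work on
$\calS_g$ such as \cite{DM24,LMPT24} builds on it. Near a non-archimedean point, it starts
from Gerritzen's theorem on good fundamental domains \cite{Ger74}, spreads out a
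configuration of discs, possibly after a base change to a number ring, and estimates the
radii of the translated discs. Near an archimedean point, it uses quasiconformal
deformations. For connectedness, it describes the locus of Schottky bases and moves points
into it by the action of $\Out(F_g)$, whose analyticity is deduced from the henselianity of
local rings.

\medbreak

We replace these steps by a numerical criterion. For $\gamma\in\PGL_2(k)$ represented by a
matrix $A$, set $h(\gamma)=\|A\|/|\det A|^{1/2}$, where $\|A\|$ is the largest absolute
value of an entry.

\begin{introthm}[Theorem \ref{thm:criterion}]\label{intro:criterion}
Let $k$ be a complete valued field. A morphism $\rho\colon F_g\to\PGL_2(k)$ is an
isomorphism onto a Schottky group if, and only if, for some basis of $F_g$ and some
$N\ge1$,
\[h(\rho(uv))>3\max\big(h(\rho(u)),h(\rho(v))\big)\]
for all words $u,v$ of length $N$ such that $uv$ has length $2N$. If $k$ is
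non-archimedean, this happens if, and only if, $h\circ\rho$ tends to infinity on $F_g$.
\end{introthm}

Openness follows at once, since finitely many strict inequalities are involved. The
argument for their sufficiency works in families and gives the universal curve. For
connectedness, we observe that a non-archimedean Schottky group remains Schottky when the
absolute values of the matrix entries increase and those of the determinants stay fixed.
This yields an explicit path from any non-archimedean point to an archimedean one.

No result of \cite{PT22}, and no result on non-archimedean Schottky groups, is used.
Besides basic facts on Berkovich spaces, the proof of Theorem \ref{intro:main} quotes two
classical theorems over $\C$: Maskit's characterization of Schottky groups, and, for
path-connectedness only, the connectedness of the complex Schottky space. Both are also
needed in \cite{PT22}, the first one to identify the complex points of $\calS_g$ with the
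classical Schottky space.

The estimates have a further consequence. In \cite{PT22}, the action of $\Out(F_g)$ is shown
to be proper on the archimedean and non-archimedean parts of $\calS_g$ separately, and the
global statement is left open \cite[Remark 5.3.9]{PT22}.

\begin{introthm}[Theorem \ref{thm:out}]\label{intro:out}
For $g\ge2$, the action of $\Out(F_g)$ on $\calS_g$ is analytic and proper.
\end{introthm}

\medbreak

Several of the ideas below have a long history. Theorem \ref{intro:criterion} is a
local-to-global principle, like the one for geodesics in hyperbolic spaces
\cite[III.H.1]{BH99} and the avalanche principle of M.~Goldstein and W.~Schlag \cite{GS01},
which E.~Oreg\'on-Reyes \cite{OR19} extended to $\mathrm{CAT}(-1)$ spaces. Y.~Minsky
\cite[\S3]{Min13} deduced openness and properness over $\C$ from such a principle, and our
proof of properness in Theorem \ref{intro:out} follows his. Degenerating representations
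have been studied by R.~Dujardin and C.~Favre \cite{DF18} through matrix norms on hybrid
spaces, and by G.~Courtois and A.~Guilloux \cite{CG24} in the infinite-dimensional
hyperbolic space. Our set $E$ is a variant of Ford's fundamental region \cite{For29}. The
two arguments on trees are those of the \v Svarc--Milnor lemma \cite[I.8.19]{BH99} and of
bounded cancellation \cite{Coo87}. Finally, the path of Section \ref{sec:connected} begins
with Berkovich's retraction onto monomial points \cite{Ber90} and ends with an archimedean
arc borrowed from \cite[\S5.2]{PT22}.

Section \ref{sec:berkovich} fixes notation and proves the matrix inequality. Section
\ref{sec:groups} contains the criterion. Theorem \ref{intro:main} is deduced in Sections
\ref{sec:space} and \ref{sec:curve}, and Theorem \ref{intro:out} in Section \ref{sec:out}.

\section{Berkovich spaces and matrix norms}\label{sec:berkovich}

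The facts recalled in the first two subsections are standard; see \cite[\S1.5 and
\S4.2]{Ber90}, \cite[Chapter 2]{BR10} and \cite{LP20}. Throughout, $k$ is a complete valued
field.

\subsection{Affine spaces and projective lines}

The points of $\AZ$ are the multiplicative seminorms $P\mapsto|P(x)|$ on
$\Z[T]=\Z[T_1,\dots,T_n]$, with the topology of pointwise convergence. This space is
Hausdorff and locally compact. A point $x$ has a complete residue field $\calH(x)$, and is
called archimedean if $\calH(x)$ is. Analytic functions are the local uniform limits of
rational functions without poles.

Let $S$ be an open subset of $\AZ$, or the one-point space $\calM(k)$. The relative
projective line $\pi\colon\PP^1_S\to S$ is topologically proper, its fiber over $x$ is
$\PP^{1,\mathrm{an}}_{\calH(x)}$, and $\PGL_2(\calO(S))=\GL_2(\calO(S))/\calO(S)^\times$
acts on it by automorphisms over $S$. The space $\pank$ is compact and connected. For a
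complete valued extension $K$ of $k$, the natural map $\PP^1(K)\to\pank$ is continuous and
$\PGL_2(k)$-equivariant. Each $z\in\pank$ has a tautological lift to $\PP^1(\calH(z))$.

If $k$ is archimedean, it is $\C$ or $\R$ with an absolute value $|\cdot|_\infty^\eps$,
$0<\eps\le1$. Then $\pank$ is respectively the Riemann sphere or its quotient by
conjugation, a closed disc with boundary $\PP^1(\R)$.

\subsection{Monomial points and the tree}

Assume that $k$ is non-archimedean. For $t\in k^n$ and $r\in\R_{\ge0}^n$, the formula
\[\eta_{t,r}\colon\ \sum_m a_m(T-t)^m\longmapsto\max_m|a_m|\,r^m\]
defines a multiplicative seminorm on $k[T]$. Its values are continuous and non-decreasing in
$r$, and $\eta_{t,r}=\eta_{0,r}$ when $|t_i|\le r_i$ for all $i$.

The line $\pank$ is a tree: two points $y,z$ are joined by a unique segment $[y,z]$, which
lies in every connected set containing them. Points of $\PP^1(k)$ are never interior to a
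segment. The subtree $\HH=\{\eta_{a,r}:a\in k,\ r>0\}$ is stable under $\PGL_2(k)$. It
carries an invariant path metric $d$ with $d(\eta_{a,r},\eta_{a,s})=|\log(r/s)|$, and the
inclusion $(\HH,d)\to\pank$ is continuous. The Gauss point $o=\eta_{0,1}$ is fixed by
$\GL_2(k^\circ)$, where $k^\circ$ is the valuation ring.

\subsection{A Ptolemy inequality}

Let $k$ be arbitrary again. For a matrix or a vector, $\|\cdot\|$ is the largest absolute
value of an entry. Let $\gamma\in\PGL_2(k)$ be represented by $A$, and let $z\in\pank$ have
homogeneous coordinates $\hat z\in\calH(z)^2$, written as a column. Set
\[h(\gamma)=\frac{\|A\|}{|\det A|^{1/2}},\qquad
j(\gamma,z)=\frac{\|A\hat z\|}{|\det A|^{1/2}\,\|\hat z\|}.\]
These positive numbers do not depend on the choices. For $\gamma\in\PGL_2(\calO(S))$, they
define continuous functions on $S$ and on $\PP^1_S$ respectively. The definitions give
\begin{gather}
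j(\gamma\gamma',z)=j(\gamma,\gamma'z)\,j(\gamma',z),\label{eq:cocycle}\\
h(\gamma^{-1})=h(\gamma)=\max\big(j(\gamma,0),j(\gamma,\infty)\big),\label{eq:columns}\\
h(\gamma\gamma')\le2h(\gamma)h(\gamma'),\qquad
(2h(\gamma))^{-1}\le j(\gamma,z)\le2h(\gamma).\label{eq:bounds}
\end{gather}
If $k$ is non-archimedean, then
\begin{equation}\label{eq:distance}
d(o,\gamma o)=2\log h(\gamma).
\end{equation}
Indeed, both sides are invariant under left and right multiplication by $\GL_2(k^\circ)$,
which reduces the formula to the evident case of a diagonal matrix.

\begin{lemma}\label{lem:ptolemy}
For all $u,v\in\PGL_2(k)$ and $z\in\pank$, we have
\[h(uv)\,j(v,z)\le h(v)\,j(uv,z)+h(u).\]
\end{lemma}
\begin{proof}
Let $A,B$ represent $u,v$. Let $a$ be a row of $A$, and let $e$ be a row and $f$ a column
of the identity matrix. Taking the determinant of the product $\binom{a}{e}B\,(f\ \ \hat z)$
gives
\[(aBf)(eB\hat z)-(aB\hat z)(eBf)=\det\tbinom{a}{e}\cdot\det B\cdot\det(f\ \ \hat z).\]
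Up to sign, the outer factors on the right are an entry of $a$ and an entry of $\hat z$.
Choose $a,f,e$ so that $|aBf|=\|AB\|$ and $|eB\hat z|=\|B\hat z\|$. We obtain
\[\|AB\|\,\|B\hat z\|\le\|AB\hat z\|\,\|B\|+\|A\|\,|\det B|\,\|\hat z\|,\]
and it remains to divide by $|\det A|^{1/2}\,|\det B|\,\|\hat z\|$.
\end{proof}

\section{A criterion for Schottky groups}\label{sec:groups}

\subsection{Definitions}

An element of $\PGL_2(k)$ is \emph{loxodromic} if its two eigenvalues have distinct absolute
values. They then lie in $k$, because the roots of an irreducible polynomial over a complete
field all have the same absolute value. Such an element is thus conjugate to
$z\mapsto\beta z$ for a unique $\beta\in k$ with $0<|\beta|<1$, its \emph{multiplier}. An
action of a discrete group on a locally compact Hausdorff space is \emph{proper} if, for
every compact set $Q$, only finitely many $\gamma$ satisfy $\gamma Q\cap Q\ne\emptyset$. We
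use the same notion of Schottky group as \cite[Definitions 3.3.1 and 3.5.1]{PT22}.

\begin{definition}\label{def:schottky}
A \emph{Schottky group} is a discrete, free, finitely generated subgroup $\Gamma$ of
$\PGL_2(k)$ whose non-trivial elements are loxodromic and which acts freely and properly on
some non-empty invariant connected open subset of $\pank$. Its \emph{limit set} consists of
the limits of sequences $\gamma_my$, with $y\in\pank$ and the $\gamma_m\in\Gamma$ distinct.
A morphism $\rho\colon F_g\to\PGL_2(k)$ is \emph{Schottky} if it is injective and its image
is a Schottky group.
\end{definition}

Over $\C$, this agrees with the classical notion by the following theorem \cite{Mas67}; see
also \cite[X.H]{Mas88}. For a basis $\Delta$ of a free group, set
$\Delta^\pm=\Delta\cup\Delta^{-1}$.

\begin{theorem}[Maskit]\label{thm:maskit}
Let $\Gamma\subset\PGL_2(\C)$ be free of finite rank $g\ge1$, with all non-trivial elements
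loxodromic, and assume that it acts properly on a non-empty invariant open subset of
$\PP^1(\C)$. Then there are a basis $\Delta$ of $\Gamma$ and disjoint closed Jordan domains
$B_s$, $s\in\Delta^\pm$, such that $s(\PP^1(\C)-B_{s^{-1}})\subset B_s$. The complement of
the limit set is connected.
\end{theorem}

\subsection{Growth along reduced words}

Fix a basis $\Delta$ of $F_g$ and an integer $N\ge1$. Let $|w|$ be the word length with
respect to $\Delta$, and $W_N$ the set of elements of length $N$. Given
$\rho\colon F_g\to\PGL_2(k)$, we write $h(w)$, $j(w,z)$ and $wz$ for $h(\rho(w))$,
$j(\rho(w),z)$ and $\rho(w)z$.

\begin{definition}
The morphism $\rho$ \emph{satisfies $\cond$} if $h(uv)>3\max(h(u),h(v))$ for all
$u,v\in W_N$ with $|uv|=2N$.
\end{definition}

Assume that this holds. Apply Lemma \ref{lem:ptolemy} at the point $wz$, divide by
$\max(h(u),h(v))$ and multiply by $j(w,z)$. By \eqref{eq:cocycle}, we obtain the convexity
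inequality
\begin{equation}\label{eq:convex}
3\,j(vw,z)\le j(uvw,z)+j(w,z)\qquad(u,v\in W_N,\ |uv|=2N,\ w\in F_g).
\end{equation}
Consider the closed set $E$ and the open set $V\supset E$ given by
\[E=\{z: j(v,z)\ge\tfrac23\text{ for all }v\in W_N\},\qquad
V=\{z: j(v,z)>\tfrac12\text{ for all }v\in W_N\}.\]

\begin{lemma}\label{lem:growth}
Assume that $\rho$ satisfies $\cond$, and set $c=(32\max_{|w'|<N}h(w'))^{-1}$. Then $E$ is
non-empty and, for all $w\in F_g$ and $z\in V$,
\[2h(w)\ge j(w,z)\ge c\,2^{|w|/N}.\]
\end{lemma}
\begin{proof}
Cut the reduced word $w$ as $w'v_m\cdots v_1$, with $v_i\in W_N$ and $|w'|<N$. Set $p_0=1$
and $p_i=j(v_i\cdots v_1,z)$. By \eqref{eq:convex}, $p_{i+1}\ge3p_i-p_{i-1}$. Since
$p_1>\frac12$, we get $p_2\ge p_1$, and then $p_{i+1}\ge2p_i$ for $i\ge2$ by induction.
Hence $p_m\ge2^{m-3}$, whatever $m\ge0$ is. By \eqref{eq:cocycle} and \eqref{eq:bounds},
$2h(w)\ge j(w,z)\ge p_m/(2h(w'))\ge c\,2^{|w|/N}$.

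For $s\in\Delta^\pm$, let $C_s$ be the closed set of points $z$ such that
$j(v,z)\le\frac23$ for some $v\in W_N$ ending in $s$. If $v,v'\in W_N$ end in different
letters, then \eqref{eq:convex} for the triple $(v',v^{-1},v)$ reads
$3\le j(v',z)+j(v,z)$. The sets $C_s$ are therefore disjoint. They are non-empty: for
$v=s^N$ we have $3h(v)<h(v^2)\le2h(v)^2$, and by \eqref{eq:cocycle} and \eqref{eq:columns}
some $y\in\{0,\infty\}$ satisfies $j(v,v^{-1}y)=1/h(v)<\frac23$. As $\pank$ is connected,
some point lies in none of these $2g$ sets, and that point belongs to $E$.
\end{proof}

\subsection{The domain of discontinuity}

Let $S$ be an open subset of $\AZ$, or $\calM(k)$, and let
$\rho\colon F_g\to\PGL_2(\calO(S))$ be a morphism. Define $E,V\subset\PP^1_S$ by the same
formulas as above, and set
\[\Omega=\Big\{z\in\PP^1_S:\ \inf_{w\in F_g}j(w,z)>0\Big\}.\]
This set is invariant by \eqref{eq:cocycle}.

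\begin{proposition}\label{prop:family}
Assume that $\rho$ satisfies $\cond$ at every point of $S$. Then $\Omega$ is open, $F_g$
acts on it freely and properly, and the map $F_g\backslash\Omega\to S$ is proper.
\end{proposition}
\begin{proof}
The statement is local on $S$. The constant of Lemma \ref{lem:growth} is a continuous
function on $S$, so we may assume that one constant $c>0$ works in all fibers.

The lemma gives $V\subset\Omega$. Conversely, let $z\in\Omega$, and choose $w$ with
$j(w,z)\le\frac32\inf j(\cdot,z)$. Then $j(v,wz)=j(vw,z)/j(w,z)\ge\frac23$ for all $v$, so
$wz\in E$. Hence $\Omega=F_g\cdot E=F_g\cdot V$, and this set is open.

If $z$ and $wz$ both lie in $V$, then
\[1=j(w^{-1},wz)\,j(w,z)\ge c^2\,4^{|w|/N}.\]
Thus $wV$ meets $V$ for only finitely many $w$. A compact subset of $\Omega$ is covered by
finitely many translates of $V$, so the action is proper. The stabilizers are finite, hence
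trivial since $F_g$ is torsion-free.

Finally, the preimage in $F_g\backslash\Omega$ of a compact set $Q\subset S$ is the image of
the compact set $E\cap\pi^{-1}(Q)$.
\end{proof}

\begin{proposition}\label{prop:fiber}
If $\rho\colon F_g\to\PGL_2(k)$ satisfies $\cond$, then $\rho$ is Schottky and its limit
set is $\pank-\Omega$.
\end{proposition}
\begin{proof}
If $\gamma$ is not loxodromic, putting it in triangular form over a finite extension of $k$
shows that $h(\gamma^m)=O(m)$. For $w\ne1$ we have $|w^m|\ge m$, so $h(w^m)$ grows
exponentially by Lemma \ref{lem:growth}. Hence $\rho(w)$ is loxodromic, and $\rho$ is
injective. Its image is discrete, because $h$ is continuous on $\PGL_2(k)$ and tends to
infinity on $F_g$. The open set $\Omega$ contains $E$, so it is non-empty. By Proposition
\ref{prop:family} the action on it is free and proper, so it contains no limit point.

Let $z\notin\Omega$, and choose distinct $w_m\in F_g$ with $j(w_m,z)\to0$. We claim that $z$
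is a $k$-rational limit point. For a complete valued extension $K$ of $k$, convergence in
$\PP^1(K)$ is measured by
$\langle y,y'\rangle=|\det(\hat y\ \ \hat y')|/(\|\hat y\|\,\|\hat y'\|)\le2$. If $z$ lifts
to $\PP^1(K)$, then for every $y\in\PP^1(K)$ the definitions give
\[\langle w_m^{-1}y,z\rangle=\langle y,w_mz\rangle\,\frac{j(w_m,z)}{j(w_m^{-1},y)}
\le\frac{2\,j(w_m,z)}{j(w_m^{-1},y)}.\]
First take $K=\calH(z)$ and $y_m\in\{0,\infty\}$ with $j(w_m^{-1},y_m)=h(w_m)\ge c/2$. Then
the $k$-rational points $w_m^{-1}y_m$ tend to $z$ in $\PP^1(K)$, so $z\in\PP^1(k)$ since $k$
is complete. Next take $y\in V$ and $K=\calH(y)$. As $j(w_m^{-1},y)\ge c$, we get
$w_m^{-1}y\to z$ in $\PP^1(K)$, hence in $\pank$. This proves the claim.

It remains to see that $\Omega$ is connected. If $k$ is non-archimedean or real, removing
$k$-rational points does not disconnect $\pank$. If $k=\C$, apply Theorem \ref{thm:maskit}.
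\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:criterion}
A morphism $\rho\colon F_g\to\PGL_2(k)$ is Schottky if, and only if, it satisfies $\cond$
for some basis $\Delta$ and some $N\ge1$. If $k$ is non-archimedean, these conditions hold
if, and only if, $h(w)\to\infty$ as $|w|\to\infty$.
\end{theorem}
\begin{proof}
Consider the following properties.
\begin{itemize}
\item[(A)] $h(w)\to\infty$ as $|w|\to\infty$.
\item[(B)] For some basis $\Delta$ and some $\delta>0$, we have $h(uv)\ge\delta\,h(u)h(v)$
whenever $u,v\ne1$ and $|uv|=|u|+|v|$.
\end{itemize}
Together they imply $\cond$, for $N$ so large that $\delta h>3$ on $W_N$. In turn, $\cond$
implies that $\rho$ is Schottky, by Proposition \ref{prop:fiber}. The three steps below
therefore prove the theorem. Note that (A) and (B) are unaffected when the absolute value is
raised to a power. They are also unaffected by conjugation, which changes $h$ by a bounded
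factor.

\smallskip
\emph{Step 1: if $k$ is archimedean and $\rho$ is Schottky, then \textup{(A)} and
\textup{(B)} hold.}
Property (A) holds because $\rho$ is injective with discrete image and the sets $\{h\le C\}$
are compact. For (B), view $\rho$ over $(\C,|\cdot|_\infty)$, pulling back the invariant
open set if $k=\R$, and take $\Delta$ and the $B_s$ from Theorem \ref{thm:maskit}. After
conjugation, $0$ and $\infty$ lie in none of the $B_s$. Choose $R\ge1$ such that all the
$B_s$ lie in $\{|z|\le R\}$. By induction on the length, if the reduced word $w$ begins with
$s$, then $w(0)$ and $w(\infty)$ lie in $B_s$.

Represent $w\ne1$ by a matrix
$\left(\begin{smallmatrix}a_w&b_w\\c_w&d_w\end{smallmatrix}\right)$ of determinant $1$. The
numbers $a_w/c_w=w(\infty)$, $-d_w/c_w=w^{-1}(\infty)$ and $b_w/d_w=w(0)$ have absolute
value at most $R$, so $h(w)\le R^2|c_w|$. For $u,v$ as in (B), it follows that
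\[h(uv)\ge|c_ua_v+d_uc_v|=|c_u|\,|c_v|\,|v(\infty)-u^{-1}(\infty)|
\ge R^{-4}\,h(u)h(v)\,|v(\infty)-u^{-1}(\infty)|.\]
Since $v$ and $u^{-1}$ begin with different letters, the last factor is at least the
smallest distance between two of the $B_s$.

\smallskip
For the other two steps, let $k$ be non-archimedean, fix any basis $\Delta$, and set
$\Sigma=\bigcup_{s\in\Delta^\pm}[o,so]$. This is a compact subtree of $(\HH,d)$. For
$w\in F_g$, we have
\begin{equation}\label{eq:cover}
[o,wo]\subset\bigcup_{a\text{ prefix of }w}a\Sigma,
\end{equation}
because the right-hand side is connected and contains $o$ and $wo$.

\smallskip
\emph{Step 2: if $\rho$ is Schottky, then \textup{(A)} holds.}
After conjugation, $\rho(e_1)$ is $z\mapsto\beta z$ with $0<|\beta|<1$. Let $O$ be an open
set as in Definition \ref{def:schottky}. Being invariant, it meets both $\{|z|<1\}$ and
$\{|z|>1\}$. Being connected, it then contains $o$, and hence $\Sigma$. A compact
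neighborhood of $\Sigma$ in $O$ contains all points of $\HH$ within some distance $\eps>0$
of $\Sigma$. By properness, there is $\kappa$ such that $d(\Sigma,a\Sigma)\le\eps$ implies
$|a|\le\kappa$.

Cut $[o,wo]$ into $m\le1+d(o,wo)/\eps$ pieces of length at most $\eps$. By
\eqref{eq:cover}, the points of the subdivision lie in translates
$a_0\Sigma,\dots,a_m\Sigma$, where we take $a_0=1$ and $a_m=w$. Then
$|a_i^{-1}a_{i+1}|\le\kappa$ for all $i$, so $|w|\le\kappa(1+d(o,wo)/\eps)$. Now (A) follows
from \eqref{eq:distance}.

\smallskip
\emph{Step 3: \textup{(A)} implies \textup{(B)}.}
As $\Sigma$ is bounded, (A) and \eqref{eq:distance} give $\kappa'$ such that
$a\Sigma\cap\Sigma\ne\emptyset$ implies $|a|\le\kappa'$. Let $u,v$ be as in (B), and write
$[o,u^{-1}o]\cap[o,vo]=[o,y]$. By \eqref{eq:cover}, $y\in a\Sigma\cap b\Sigma$ for a prefix
$a$ of $u^{-1}$ and a prefix $b$ of $v$. Then $|a|+|b|=|a^{-1}b|\le\kappa'$, so $d(o,y)$ is
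at most a constant $C$ independent of $u$ and $v$. Therefore
\[d(o,uvo)=d(u^{-1}o,vo)\ge d(o,uo)+d(o,vo)-2C,\]
which is (B) with $\delta=e^{-C}$.
\end{proof}

In particular, whether $\rho$ is Schottky does not change when $k$ is replaced by a complete
valued extension.

\section{Topology of the Schottky space over $\Z$}\label{sec:space}

\subsection{Definition and openness}

We recall the construction of \cite[\S4.1 and \S4.2]{PT22}. For $g\ge2$, give $\AZ$ the
coordinates $X_3,\dots,X_g,X'_2,\dots,X'_g,Y_1,\dots,Y_g$, and set $X_1=0$, $X_1'=\infty$,
$X_2=1$. For $g=1$, keep only the coordinate $Y_1$, with $X_1=0$ and $X'_1=\infty$. Let
$U_g$ be the open set where $X_1,X'_1,\dots,X_g,X'_g$ are pairwise distinct and $0<|Y_i|<1$
for all $i$. The matrices
\[M_1=\begin{pmatrix}Y_1&0\\0&1\end{pmatrix},\qquad
M_i=\begin{pmatrix}X_i-Y_iX'_i&(Y_i-1)X_iX'_i\\1-Y_i&Y_iX_i-X'_i\end{pmatrix}
\quad(2\le i\le g)\]
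have determinants $Y_1$ and $Y_i(X_i-X_i')^2$. On $U_g$, the transformation $M_i$ has
attracting fixed point $X_i$, repelling fixed point $X_i'$ and multiplier $Y_i$. Let
$\rho\colon F_g\to\PGL_2(\calO(U_g))$ send $e_i$ to $M_i$. Denote by $\rho_x$ its value at
$x$, by $\Gamma_x$ the image of $\rho_x$, and set $h_x=h\circ\rho_x$.

\begin{definition}
The \emph{Schottky space} $\calS_g$ is the set of $x\in U_g$ such that $\Gamma_x$ is a
Schottky group of rank $g$ over $\calH(x)$.
\end{definition}

Since a surjective endomorphism of $F_g$ is injective, this means that $\rho_x$ is Schottky.
Let $S_{\Delta,N}$ be the set of $x\in U_g$ such that $\rho_x$ satisfies $\cond$.

\begin{theorem}\label{thm:open}
The space $\calS_g$ is the union of the sets $S_{\Delta,N}$, which are open in $\AZ$.
\end{theorem}
\begin{proof}
The first assertion is Theorem \ref{thm:criterion}. Each $S_{\Delta,N}$ is defined in $U_g$
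by finitely many strict inequalities between continuous functions.
\end{proof}

\subsection{Path-connectedness}\label{sec:connected}

We now take as coordinates $T_1,\dots,T_n$ the functions $X_i$ for $3\le i\le g$,
$X_i-X'_i$ for $2\le i\le g$, and $Y_i$ for $1\le i\le g$. They generate the same polynomial
ring over $\Z$, and none of them vanishes on $U_g$.

\begin{lemma}\label{lem:monotone}
Let $x\in\calS_g$ and $y\in\AZ$ be non-archimedean points. Assume that $|P(y)|\ge|P(x)|$ for
all $P\in\Z[T]$, with equality for $P=T_1,\dots,T_n$. Then $y\in\calS_g$.
\end{lemma}
\begin{proof}
The conditions defining $U_g$ pass from $x$ to $y$. Each $\rho(w)$ is represented by a
product of the $M_i$ and their adjugates. This matrix has entries in $\Z[T]$, and its
determinant is a monomial in $T$. Hence $h_y(w)\ge h_x(w)$, and the last assertion of
Theorem \ref{thm:criterion} applies.
\end{proof}

\begin{theorem}\label{thm:connected}
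The space $\calS_g$ is path-connected.
\end{theorem}
\begin{proof}
The set $\calS_{g,\C}$ of points of $\C^n$ that define a Schottky morphism is the classical
Schottky space. It is a connected open subset of $\C^n$ (see \cite[Proposition 2]{Bers75} or
\cite{Hej75}; for $g=1$ it is the punctured unit disc). The archimedean part of $\calS_g$ is
the image of $\calS_{g,\C}\times(0,1]$ under the continuous map sending $(t,\eps)$ to
$P\mapsto|P(t)|_\infty^\eps$, so it is path-connected. It remains to join a non-archimedean
point $x\in\calS_g$ to an archimedean one. Set $t_i=T_i(x)\in\calH(x)$ and $r_i=|t_i|>0$.

First, restrict to $\Z[T]$ the seminorms $\eta_{t,\lambda r}$, for $0\le\lambda\le1$. They
form a path from $x$ to the point
\[\sum_m a_mT^m\longmapsto\max_m|a_m(x)|\,r^m.\]
Next, by Ostrowski's theorem, there are a prime $p$ and $\theta\in[0,1]$ such that
$|a(x)|=\theta^{v_p(a)}$ for all non-zero integers $a$, with the convention $0^0=1$. Letting
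$\theta$ increase to $1$ in the displayed formula gives a path ending at the point
\[y_0\colon\ \sum_m a_mT^m\longmapsto\max_{a_m\ne0}r^m.\]
Along both paths every $|P|$ is non-decreasing and every $|T_i|$ is constant. By Lemma
\ref{lem:monotone}, they stay in $\calS_g$.

Finally, choose $\zeta_1,\dots,\zeta_n\in\C$ algebraically independent over $\Q$. For
$0<\eps\le1$, let $y_\eps$ be the archimedean point
$P\mapsto|P(\zeta_1r_1^{1/\eps},\dots,\zeta_nr_n^{1/\eps})|_\infty^\eps$. For
$P=\sum a_mT^m\ne0$ and $R=|P(y_0)|$, we have
\[|P(y_\eps)|=R\,\Big|\sum_m a_m\zeta^m\,(r^m/R)^{1/\eps}\Big|_\infty^{\eps}.\]
As $\eps\to0$, the sum tends to $\sum_{r^m=R}a_m\zeta^m\ne0$, so $|P(y_\eps)|\to R$. Thus
$\eps\mapsto y_\eps$ is continuous on $[0,1]$. By Theorem \ref{thm:open}, $y_\eps$ lies in
$\calS_g$ for all sufficiently small $\eps$.
\end{proof}

\section{Uniformization in families}\label{sec:curve}

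\subsection{The universal curve}

Let $L_x$ be the limit set of $\Gamma_x$, and set
$\Omega_g=\PP^1_{\calS_g}-\bigcup_{x\in\calS_g}L_x$. As in \cite[Corollary 6.1.3]{PT22},
\emph{smooth of relative dimension $1$} is understood in the strong sense of being locally
isomorphic, over the base, to an open subset of the relative line.

\begin{theorem}\label{thm:curve}
The set $\Omega_g$ is open, and $F_g$ acts on it freely and properly. The quotient
$\calC_g=F_g\backslash\Omega_g$ is an analytic space over $\Z$, the map $\Omega_g\to\calC_g$
is a local isomorphism, and $\calC_g\to\calS_g$ is proper and smooth of relative dimension
$1$. Its fiber over $x$ is the curve
$\Gamma_x\backslash(\PP^{1,\mathrm{an}}_{\calH(x)}-L_x)$.
\end{theorem}
\begin{proof}
The statement is local on $\calS_g$, so we may work over $S=S_{\Delta,N}$. There,
Proposition \ref{prop:fiber} identifies $\Omega_g$ with $\Omega$, fiber by fiber.
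Proposition \ref{prop:family} shows that it is open, that the action is free and proper, and
that the quotient is proper over $S$. The quotient is therefore Hausdorff, and the quotient
map is a local homeomorphism. Since $F_g$ acts by analytic automorphisms over $S$, the
analytic structure descends and this map becomes a local isomorphism over $S$. The last two
assertions follow.
\end{proof}

This completes the proof of Theorem \ref{intro:main}.

\begin{remark}
The proof applies equally over the ring of integers of a number field. The only changes are
in Theorem \ref{thm:connected}. There, $p$ becomes a maximal ideal, and the archimedean part
has one path-connected piece for each infinite place. The arc $(y_\eps)$ can be formed with
any complex embedding, so $y_0$ is joined to all of these pieces.
\end{remark}

\section{Outer automorphisms}\label{sec:out}

\subsection{Properness on the whole space}

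Let $g\ge2$, $x\in\calS_g$ and $\tau\in\Aut(F_g)$. The $2g$ fixed points of the elements
$\rho_x(\tau e_i)$ are distinct, since two transformations with a common fixed point
generate a solvable group. A unique conjugate of $\rho_x\circ\tau$ is therefore normalized
by $X_1=0$, $X_1'=\infty$, $X_2=1$. Its fixed points and multipliers define a point
$x\tau\in\calS_g$. This is the action of $\Out(F_g)$ considered in \cite[\S5.1]{PT22},
written on the right.

Let $|w|_\cyc=\lim_m|w^m|/m$ be the cyclically reduced length of $w$ in the basis
$e_1,\dots,e_g$. We use the following elementary fact \cite[Lemma 3.4]{Min13}: for each $C$,
the automorphisms $\tau$ such that $|\tau w|_\cyc\le C|w|_\cyc$ for all $w$ have finite
image in $\Out(F_g)$.

\begin{theorem}\label{thm:out}
The action of $\Out(F_g)$ on $\calS_g$ is analytic and proper. In particular, its
stabilizers are finite and $\calS_g/\Out(F_g)$ is Hausdorff.
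\end{theorem}
\begin{proof}
For $w\ne1$, let $\beta_x(w)$ be the multiplier of $\rho_x(w)$, and set
\[\ell_x(w)=-\log|\beta_x(w)|=\lim_{m\to\infty}\frac2m\log h_x(w^m).\]
Let $Q\subset\calS_g$ be compact. There is $C\ge1$ such that
\begin{equation}\label{eq:lengths}
C^{-1}|w|_\cyc\le\ell_x(w)\le C|w|_\cyc\qquad(x\in Q,\ w\ne1).
\end{equation}
The upper bound holds because $2h$ is submultiplicative. The lower bound follows from Lemma
\ref{lem:growth}, because $Q$ is covered by finitely many $S_{\Delta,N}$ and word lengths in
two bases have bounded ratio.

Let $A$ be a matrix over $\Z[T]$ representing $\rho(w)$, with $w\ne1$. Let $\lambda$ and
$\mu=\beta\lambda$ be its eigenvalues, where $\beta=\beta_x(w)$. On $Q$ we have
$|\beta|\le e^{-1/C}$, and $|\lambda|\le2\|A\|$ is bounded. Hence the rational functions
without poles
\[\frac{\tr A^{m+1}}{\tr A^m}=\lambda\,\frac{1+\beta^{m+1}}{1+\beta^m}\]
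converge to $\lambda$ uniformly on $Q$; this is Bernoulli's method for a dominant root. So
$\lambda$ and $\mu=\tr A-\lambda$ are analytic on $\calS_g$. So are the fixed points of $A$,
which are given locally by non-vanishing columns of $A-\mu I$ and $A-\lambda I$. The
coordinates of $x\tau$ are multipliers and cross-ratios of such fixed points, so the action
is analytic.

Finally, assume that $x$ and $x\tau$ both lie in $Q$. Since
$\ell_{x\tau}(w)=\ell_x(\tau w)$, the bounds \eqref{eq:lengths} give
$|\tau w|_\cyc\le C^2|w|_\cyc$ for all $w$. This leaves finitely many possibilities for the
class of $\tau$ in $\Out(F_g)$.
\end{proof}

\end{document}
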